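\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[textwidth=15.5cm,hcentering,top=1in,bottom=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\title[The Cauchy problem of Wheeler--Feynman electrodynamics]{The three-dimensional Cauchy problem of Wheeler--Feynman electrodynamics: like charges at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

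\begin{abstract}
The Wheeler--Feynman equations for $N$ point charges of one sign are studied in $\R^3$, without symmetry. All initial positions and velocities whose energy is a small fraction of the rest energy are shown to launch a solution on the whole time axis. Among low-energy solutions with bounded accelerations, this solution is unique when $N=2$. For every $N\geq3$, uniqueness fails for suitable charges at arbitrarily low energy, because advanced fields allow a collision to alter the approach that causes it. For fixed data and large light speed $c$, uniqueness holds for every $N$, the velocities stay within $O(c^{-2})$ of the Coulomb velocities for all time, and the scattering data converge at the same rate. The results hold for any mixture of advanced and retarded fields. The delayed accelerations are handled by expressing their impulse through the vector potential.
\end{abstract}
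\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Wheeler--Feynman equations and their Cauchy problem}
The field of a point charge is infinite at the charge itself. The electrodynamics of Fokker~\cite{Fokker} and of Wheeler and Feynman~\cite{WF} avoids this difficulty by letting each charge feel only the fields of the others, evaluated on its past and future light cones. The resulting equations have no local solution theory: the force at one instant involves accelerations at earlier and later instants, and the delays are unbounded and depend on the solution. Two basic questions have remained open in three dimensions~\cite{BDD,BDDH}. The first is whether solutions exist for prescribed initial positions and velocities. The second is whether these Newtonian Cauchy data determine the motion. This paper answers both for like charges at low energy.

Consider $N\geq2$ particles with masses $m_i>0$, charges $e_i$ and trajectories $x_i:\R\to\R^3$. For $\sigma=\pm1$, the advanced ($\sigma=+1$) and retarded ($\sigma=-1$) Li\'enard--Wiechert potentials of a unit charge on the trajectory $x_j$ are
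\begin{align}\label{eq:LW}
\phi_j^\sigma(t,x)=\frac1{|\xi|+\sigma\,\xi\cdot w},\qquad A_j^\sigma(t,x)=w\,\phi_j^\sigma(t,x),
\end{align}
where
\begin{align}\label{eq:tau}
\tau=t+\frac\sigma c\,|x-x_j(\tau)|,\qquad \xi=x-x_j(\tau),\qquad w=\frac{\dot x_j(\tau)}c .
\end{align}
With $E_j^\sigma=-\nabla\phi_j^\sigma-c^{-1}\p_tA_j^\sigma$ and $B_j^\sigma=\nabla\times A_j^\sigma$, the equations of motion are
\begin{align}\label{eq:WF}
\frac d{dt}\frac{m_i\dot x_i}{\sqrt{1-c^{-2}|\dot x_i|^2}}
=\sum_{j\neq i}g_{ij}\sum_{\sigma=\pm}\theta_\sigma\Big(E_j^\sigma+\frac{\dot x_i}c\times B_j^\sigma\Big)(t,x_i(t)),
\qquad t\in\R .
\end{align}
Here $g_{ij}:=e_ie_j$, and the weights $\theta_\pm\geq0$ satisfy $\theta_++\theta_-=1$. The Wheeler--Feynman equations are the case $\theta_\pm=\frac12$, and Synge's retarded equations~\cite{Synge} are the case $\theta_-=1$. Throughout, the charges have one sign, so that $g_{ij}>0$. A \emph{Cauchy datum} consists of the distinct positions $x_i(0)$ and the velocities $\dot x_i(0)$.

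Write $x_{ij}:=x_i-x_j$. The formal limit of~\eqref{eq:WF} as $c\to\infty$ is the Coulomb system
\begin{align}\label{eq:Coulomb}
m_i\ddot X_i=\sum_{j\neq i}g_{ij}\frac{X_{ij}}{|X_{ij}|^3}.
\end{align}
Its energy, evaluated along any family of trajectories, is denoted
\begin{align*}
H(t):=\frac12\sum_im_i|\dot x_i(t)|^2+\sum_{i<j}\frac{g_{ij}}{|x_{ij}(t)|},\qquad H_0:=H(0).
\end{align*}

\subsection{Main results}
Set
\begin{align*}
\ep:=\frac1c,\qquad \nu:=\sqrt{H_0},\qquad \beta:=\ep\nu,\qquad \jb t:=(1+t^2)^{\frac12}.
\end{align*}
For an $N$-tuple of vectors, $|\cdot|$ denotes the largest of their lengths. Implicit constants depend only on $N$ and the masses unless stated otherwise. In particular, they do not depend on the charges. Given $\eta>0$, a solution $x\in C^2(\R;\R^{3N})$ of~\eqref{eq:WF} is called \emph{admissible} if
\begin{align}\label{eq:admissible}
\sup_{t\in\R}H(t)\leq2\eta c^2,\qquad \sup_{t\in\R}|\ddot x(t)|<\infty .
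\end{align}

\begin{theorem}[Existence, uniqueness, non-uniqueness and the Coulomb limit]\label{thm:main}
Fix $N\geq2$ and the masses. There exist $\eta,\eta_*>0$ such that the following hold for every $c>0$ and all weights $\theta_\pm$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:exist} For all charges of one sign, every Cauchy datum with $H_0\leq\eta c^2$ launches an admissible solution. Every admissible solution satisfies
\begin{align*}
\sup_{t\in\R}|H(t)-H_0|\lesssim\beta H_0,\qquad \int_\R|\ddot x(t)|\,dt\lesssim\nu .
\end{align*}
\item\label{it:unique} If an admissible solution satisfies
\begin{align}\label{eq:crossing}
\beta\max_{i\neq j}|x_{ij}(t)|\leq\eta_*\min_{i\neq j}|x_{ij}(t)|\qquad\text{for all }t\in\R,
\end{align}
then no other admissible solution has the same Cauchy datum. If $N=2$, every Cauchy datum with $H_0\leq\eta c^2$ launches exactly one admissible solution.
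\item\label{it:nonunique} If $N\geq3$, then for every $\eta'\in(0,\eta]$ there are positive charges and a Cauchy datum with $H_0\leq\eta'c^2$ that launches two different admissible solutions. At some time, their relative velocities $\dot x_2-\dot x_1$ make an angle greater than $\pi/12$ with each other.
\end{enumerate}
Moreover, fix charges of one sign and a Cauchy datum, and let $X$ be the corresponding solution of~\eqref{eq:Coulomb}. For all sufficiently large $c$ there is exactly one admissible solution $x^c$ with this datum, and
\begin{align}\label{eq:limit}
\sup_{t\in\R}\Big(|\dot x^c(t)-\dot X(t)|+\frac{|x^c(t)-X(t)|}{\jb t}\Big)\lesssim\frac1{c^2}.
\end{align}
Both $x^c$ and $X$ have expansions of the form
\begin{align}\label{eq:scattering}
t\,v^\pm+\ell^\pm\log|t|+z^\pm+o(1),\qquad t\to\pm\infty,
\end{align}
and their coefficients $(v^\pm,\ell^\pm,z^\pm)$ differ by $O(c^{-2})$. These last constants also depend on the charges and the datum.
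\end{theorem}

\begin{remark}[The uniqueness criterion]
Light crosses the system in a time of order $\max|x_{ij}|/c$, and the configuration can change appreciably in a time of order $\min|x_{ij}|/\nu$. Condition~\eqref{eq:crossing} requires the first time to be short compared with the second. Low energy guarantees this for two bodies, but not for three.
\end{remark}

\begin{remark}[The source of non-uniqueness]
In the example, particles $1$ and $2$ approach each other while particle $3$ is far away. If they collide, the advanced field of the deflected particle $1$ displaces particle $3$. The field of particle $3$ then shifts particle $1$ \emph{before} the collision. This shift is much larger than the impact parameters that produce large deflections, so more than one outcome is self-consistent. For Synge's equations the example is reversed in time, and the two solutions have different pasts.
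\end{remark}

\subsection{Existing results}
The relevant literature concerns collinear motion, special or truncated three-dimensional problems, and the limit $c\to\infty$.

\subsubsection*{Motion on a line}
For collinear motion the delayed accelerations drop out of~\eqref{eq:WF}. Driver solved the retarded two-body problem with prescribed past histories~\cite{Driver63}. For the symmetric motion of two widely separated identical charges, he proved that Newtonian data determine the solution, first in the retarded case~\cite{Driver69} and then in the time-symmetric case~\cite{Driver79}; see also~\cite{HoagDriver}. Bauer~\cite{Bauer} constructed time-symmetric solutions for two repelling charges of arbitrary energy from asymptotic data. Deckert and Hinrichs~\cite{DH} obtained solutions on a half-line in time from initial data, and their method led to a new proof of global existence~\cite{BDDH}. Numerical work indicates that collinear solutions bifurcate at speeds close to $c$~\cite{KNU}.

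\subsubsection*{Motion in three dimensions}
Schild~\cite{Schild} found circular orbits of two opposite charges. For extended charges, Bauer, Deckert and D\"urr~\cite{BDD} constructed trajectories with given Newtonian data that satisfy the equations on an arbitrary bounded time interval and are prescribed outside it. Gimeno, de la Llave and Yang~\cite{GLY} proved that uniformly hyperbolic solutions of ordinary differential equations persist under small functional perturbations, with applications to charged particles. Zhdanov~\cite{Zhdanov} reduced weakly relativistic two-body motion with retarded interaction to instantaneous equations by iteration. The case $N=2$, $\theta_-=1$ of Theorem~\ref{thm:main} is close to that work, and no priority is claimed for it. For the time-symmetric point-charge equations in $\R^3$, the author knows of no earlier global existence theorem on an open set of Cauchy data, and of no earlier proof of non-uniqueness.

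\subsubsection*{The Coulomb limit}
Kunze and Spohn~\cite{KS} compared slowly moving extended charges with the Coulomb and Darwin dynamics on bounded intervals of the Coulomb time scale. Hong and Pankavich~\cite{HP} proved convergence of scattering states for Vlasov equations with instantaneous short-range forces. Smith~\cite{Smith} proved an electrostatic limit, uniform in time, for the linearised Vlasov--Maxwell system. Her key step writes the transverse electric field as $-c^{-1}\p_tA$ and integrates by parts along characteristics, so that its accumulated impulse is controlled by the vector potential. That step is the starting point here. Applied to the potentials~\eqref{eq:LW}, it replaces the delayed accelerations by delayed velocities.

\subsection{Extensions and limitations}
Theorem~\ref{thm:main} does not solve the Cauchy problem in full generality.

\subsubsection*{Energy and signs}
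When two particles approach within a distance of order $g_{ij}/(m_ic^2)$, the delayed accelerations cease to be a small perturbation. Existence at high energy in $\R^3$ remains open, and the collinear results at arbitrary energy are not recovered. Repulsion is essential to the a priori bounds, so opposite charges are not covered.

\subsubsection*{The admissible class}
The uniqueness statements say nothing about solutions that violate~\eqref{eq:admissible} at some time. The two solutions of part~\ref{it:nonunique} are both admissible, so that conclusion persists in any larger class.

\subsubsection*{The charges in the example}
The masses in part~\ref{it:nonunique} are arbitrary, but the charges have very different sizes. Whether uniqueness also fails at low energy for three or more identical particles is left open.

\subsection{Outline of proof}
\begin{itemize}
\item Section~\ref{sec:force} splits the force into a velocity part and a radiative part, and expresses the radiative impulse through the potentials.
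\item Section~\ref{sec:apriori} bounds the energy and the total variation of the velocities. It uses a particle version of the interaction Morawetz estimate~\cite{CKSTT}, proved in Appendix~\ref{app:Coulomb}. Bounds of this kind for repulsive Newtonian systems go back at least to~\cite{Vaserstein}.
\item Section~\ref{sec:existence} constructs solutions by a fixed-point theorem, in the tradition of~\cite{Bauer,BDD}.
\item Section~\ref{sec:uniqueness} proves uniqueness with an exponential weight, as in the theory of small delays~\cite{Chicone}. The weight is taken in a rescaled time in which the delays are bounded, and the impulse identity prevents a loss of derivatives.
\item Section~\ref{sec:Coulomb} compares the solution with the Coulomb motion.
\item Section~\ref{sec:collision} uses the impulse identity to compute the effect of a collision on its own impact parameter. The idea of several self-consistent outcomes is borrowed from the billiard balls of Echeverria, Klinkhammer and Thorne~\cite{EKT}, and related paradoxes are discussed in~\cite{WF}.
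\item Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main}.
\end{itemize}

\section{Decomposition of the force and the radiative impulse}\label{sec:force}
This section rewrites~\eqref{eq:WF} in the form used throughout. All speeds are assumed to be at most $V$, where $\ep V\leq\frac1{20}$. For admissible solutions this holds once $\eta$ is small.

Fix $i\neq j$ and $\sigma$. Let $\tau(t)$, $\xi(t)$ and $w(t)$ be given by~\eqref{eq:tau} at $x=x_i(t)$, and set $u(t):=\ep\dot x_i(t)$ and $n:=\xi/|\xi|$. The indices $i,j,\sigma$ on these quantities are suppressed. The equation for $\tau$ is a contraction and has a unique solution. Comparing it at two times, and using $|\xi-x_{ij}|\leq V|\tau-t|=\ep V|\xi|$, shows that $\tau$ is Lipschitz and that
\begin{align}\label{eq:cone}
\tfrac12\leq\dot\tau\leq2,\qquad |\tau-t|\leq2\ep|x_{ij}(t)|,\qquad |\xi-x_{ij}(t)|\leq2\ep V|x_{ij}(t)| .
\end{align}
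In particular, $\dot w=\ep\dot\tau\,\ddot x_j(\tau)$ and $\int_\R|\dot w|\leq\ep\int_\R|\ddot x_j|$.

\begin{proposition}[Velocity and radiative parts]\label{prop:force}
For $C^2$ trajectories without collisions, \eqref{eq:WF} is equivalent to
\begin{align}\label{eq:main}
m_i\ddot x_i=\sum_{j\neq i}g_{ij}\sum_\sigma\theta_\sigma\Big(K^\sigma(\xi,w,u)+\ep\,\p_wa^\sigma(\xi,w,u)\,\dot w\Big).
\end{align}
The functions $K^\sigma$ and $a^\sigma$ are smooth for $\xi\neq0$ and $|w|,|u|<1$, and homogeneous in $\xi$ of degrees $-2$ and $-1$. They satisfy
\begin{align}\label{eq:a}
a^\sigma(\xi,0,u)=0,\qquad \p_wa^\sigma(\xi,0,0)=-\frac{I-n\otimes n}{|\xi|},
\end{align}
and $K^\sigma(\xi,w,u)=\cC(y,w,u)$, where
\begin{align}\label{eq:y}
y:=\xi+\sigma|\xi|w=x_{ij}(t)+\int_t^\tau\big(\dot x_j(\tau)-\dot x_j(s)\big)\,ds .
\end{align}
The function $\cC$ is smooth, homogeneous of degree $-2$ in $y$ and even in $(w,u)$, and $\cC(y,0,0)=y/|y|^3$.
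\end{proposition}

\begin{proof}
Along $x_i$, the Lorentz force of the potentials~\eqref{eq:LW} is
\begin{align*}
E+u\times B=-\ep\frac d{dt}A(t,x_i(t))-\nabla(\phi-u\cdot A),
\end{align*}
with $u$ held fixed in the gradient. Differentiating~\eqref{eq:tau} gives
\begin{align*}
\nabla\tau=\frac{\sigma\ep n}{1+\sigma n\cdot w},\qquad \dot\tau=\frac{1+\sigma n\cdot u}{1+\sigma n\cdot w},\qquad\text{so}\qquad \nabla\tau=\frac{\sigma\ep n}{1+\sigma n\cdot u}\,\dot\tau .
\end{align*}
Regard $\phi$ and $A$ as functions of $(\xi,w)$. The terms in which a derivative falls on $w$ then sum to $\ep\,\p_w\tilde a\,\dot w$, where
\begin{align*}
\tilde a(\xi,w,u):=-A-\frac{\sigma n\,(\phi-u\cdot A)}{1+\sigma n\cdot u}.
\end{align*}
The other terms depend only on $(\xi,w,u)$. They therefore equal the force of a charge moving uniformly along the tangent line to $x_j$ at time $\tau$. At time $t$, the position of particle $i$ relative to that charge is $y$, and the fields of that charge are
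\begin{align*}
E_0=\frac{(1-|w|^2)\,y}{\big((1-|w|^2)|y|^2+(w\cdot y)^2\big)^{3/2}},\qquad B_0=w\times E_0 .
\end{align*}
Solving~\eqref{eq:WF} for $m_i\ddot x_i$ multiplies the force by $\Gamma(u):=\sqrt{1-|u|^2}\,(I-u\otimes u)$. Hence~\eqref{eq:main} holds with
\begin{align*}
\cC:=\Gamma(u)(E_0+u\times B_0),\qquad a^\sigma:=\Gamma(u)\big(\tilde a(\xi,w,u)-\tilde a(\xi,0,u)\big),
\end{align*}
and the stated properties follow from these formulas.
\end{proof}

For any trajectories, define
\begin{align}\label{eq:rF}
r_i:=m_i\ddot x_i-\sum_{j\neq i}g_{ij}\frac{x_{ij}}{|x_{ij}|^3},\qquad F:=\sum_{i<j}\frac{g_{ij}}{|x_{ij}|^2}.
\end{align}
By~\eqref{eq:cone} and~\eqref{eq:y},
\begin{align}\label{eq:kernels}
\Big|K^\sigma-\frac{x_{ij}}{|x_{ij}|^3}\Big|\lesssim\frac{\ep V}{|x_{ij}|^2},\qquad |\p_wa^\sigma|\lesssim\frac1{|x_{ij}|}.
\end{align}
Every solution therefore satisfies
\begin{align}\label{eq:r}
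|r_i(t)|\lesssim\sum_{j\neq i}g_{ij}\Big(\frac{\ep V}{|x_{ij}(t)|^2}+\frac{\ep^2}{|x_{ij}(t)|}\sum_\sigma|\ddot x_j(\tau)|\Big).
\end{align}

By~\eqref{eq:a}, the leading part of $-a^\sigma$ is the component of the vector potential transverse to the line of sight. The next identity is the counterpart of the impulse identity of~\cite{Smith}.

\begin{lemma}[Radiative impulse]\label{lem:impulse}
Let $a=a^\sigma$, and let $(\xi,w,u)$ be any Lipschitz functions on $[0,t]$ with $\xi\neq0$ and $|w|,|u|\leq\frac1{20}$. Then
\begin{align}\label{eq:impulse}
\int_0^t\p_wa\,\dot w\,ds=\big[a(\xi,w,u)\big]_0^t-\int_0^t\big(\p_\xi a\,\dot\xi+\p_ua\,\dot u\big)\,ds .
\end{align}
If $(\xi',w',u')$ is another such triple and $|\xi-\xi'|\leq\frac12|\xi|$, then
\begin{align}\label{eq:impulse-difference}
\begin{split}
&\Big|\int_0^t\big(\p_wa(\xi,w,u)\dot w-\p_wa(\xi',w',u')\dot w'\big)\,ds\Big|\\
&\quad\lesssim\sup_{[0,t]}\frac{|w-w'|}{|\xi|}
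+\int_0^t\frac{|w-w'|}{|\xi|}\Big(\frac{|\dot\xi|}{|\xi|}+|\dot u|\Big)ds
+\int_0^t\Big(\frac{|\xi-\xi'|}{|\xi|}+|u-u'|\Big)\frac{|\dot w'|}{|\xi|}\,ds .
\end{split}
\end{align}
\end{lemma}

\begin{proof}
The identity is the chain rule. For the estimate, add and subtract $\p_wa(\xi,w',u)\dot w'$. Its difference from $\p_wa(\xi',w',u')\dot w'$ gives the last term, by the mean value theorem and homogeneity. Applying~\eqref{eq:impulse} to $(\xi,w,u)$ and to $(\xi,w',u)$ and subtracting gives the first two terms.
\end{proof}

No difference of accelerations appears on the right of~\eqref{eq:impulse-difference}.

\section{A priori bounds for admissible solutions}\label{sec:apriori}
This section bounds every admissible solution in terms of its initial energy. Set $G:=\nu^4\sum_{i<j}g_{ij}^{-1}$, so that $F\leq4G$ whenever $H\leq2\nu^2$.

\begin{proposition}[Energy and total variation]\label{prop:apriori}
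If $\eta$ is sufficiently small, every admissible solution satisfies $H\leq2\nu^2$ and
\begin{align*}
\sup_\R|H-H_0|\lesssim\beta\nu^2,\qquad \int_\R|\ddot x|\lesssim\nu,\qquad \int_\R|r|\lesssim\beta\nu,\qquad \sup_\R|\ddot x|\lesssim G .
\end{align*}
\end{proposition}

\begin{proof}
Let $\bar\nu^2:=\sup H$ and $\bar\beta:=\ep\bar\nu\leq\sqrt{2\eta}$. Since $g_{ij}/|x_{ij}|\leq\bar\nu^2$, \eqref{eq:r} gives
\begin{align}\label{eq:r2}
|r(t)|\lesssim\bar\beta F(t)+\bar\beta^2\sum_{i\neq j}\sum_\sigma|\ddot x_j(\tau)| .
\end{align}
By~\eqref{eq:cone}, there is $L_0$, depending on the solution, such that $|\tau|\leq2|t|+L_0$. Set $\mathcal V(L):=\int_{-L}^L|\ddot x|$. Lemma~\ref{lem:Morawetz} on $[-L,L]$ and the change of variables $t\mapsto\tau$ give
\begin{align*}
\mathcal V(L)+\int_{-L}^LF\leq C\bar\nu+C\bar\beta^2\,\mathcal V(2L+L_0).
\end{align*}
The accelerations are bounded, so $\mathcal V$ grows at most linearly. After $k$ iterations the remainder is therefore $O((2C\bar\beta^2)^k)$ at fixed $L$, and it tends to zero when $\eta$ is small. Hence $\int_\R(|\ddot x|+F)\lesssim\bar\nu$, and~\eqref{eq:r2} gives $\int_\R|r|\lesssim\bar\beta\bar\nu$.

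Since $\dot H=\sum_i\dot x_i\cdot r_i$, it follows that $|H-H_0|\leq C\bar\beta\bar\nu^2\leq\frac12\bar\nu^2$. Thus $\bar\nu^2\leq2\nu^2$, which gives the first three bounds. Finally, \eqref{eq:r2} yields $\sup|\ddot x|\leq CG+C\beta^2\sup|\ddot x|$, and the last term is finite and can be absorbed.
\end{proof}

\section{Construction of global solutions}\label{sec:existence}
Solutions are obtained by freezing the delayed terms while keeping the singular dependence of the force on the current distances.

\begin{proposition}[Existence and compactness]\label{prop:existence}
Let $\eta$ be sufficiently small.
\begin{enumerate}[label=(\roman*)]
\item Every Cauchy datum with $H_0\leq\eta c^2$ launches an admissible solution. If the positions lie on a line and the velocities are parallel to it, some such solution stays on that line.
\item Fix $c$ and the charges. If the Cauchy data of a sequence of admissible solutions converge, then a subsequence converges in $C^1_{\mathrm{loc}}(\R)$ to an admissible solution.
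\end{enumerate}
\end{proposition}

\begin{lemma}[Continuity of the accelerations]\label{lem:C2}
Let $\eta$ be sufficiently small. If $\dot x$ is Lipschitz on $\R$, $H\leq2\eta c^2$, and~\eqref{eq:main} holds almost everywhere, then $x$ is an admissible solution.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:main} has the form $\ddot x=f+\mathcal T\ddot x$ with $f$ bounded and continuous. The operator $\mathcal T$ is a finite sum of compositions with the bi-Lipschitz maps $\tau$, multiplied by continuous matrices of size $O(\ep^2g_{ij}/|x_{ij}|)=O(\eta)$. It is a contraction on $L^\infty$ and preserves continuity. Hence $\ddot x=\sum_{k\geq0}\mathcal T^kf$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Let $V:=2\nu/\sqrt{\min_im_i}$, and let $M\geq1$ be chosen below. Let $\cS$ be the set of $N$-tuples $z$ of $C^1$ curves that have the given Cauchy datum and Lipschitz velocities, and satisfy
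\begin{align*}
|\dot z|\leq V,\qquad \|\ddot z\|_{L^1(\R)}\leq M\nu,\qquad \|\ddot z\|_{L^\infty(\R)}\leq MG .
\end{align*}
This set is non-empty, convex and compact in $C^1_{\mathrm{loc}}(\R)$.

\smallskip\noindent\emph{The map.}
Fix a continuous $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. For $z\in\cS$, compute $(\xi,w,u)$ from $z$, put $\chi_{ij}:=\chi(\nu^2|z_{ij}|/g_{ij})$, and define
\begin{align*}
h_{ij}:=\chi_{ij}|z_{ij}|^2\sum_\sigma\theta_\sigma\Big(K^\sigma-\frac{z_{ij}}{|z_{ij}|^3}\Big),\qquad
k_{ij}:=\ep\chi_{ij}|z_{ij}|\sum_\sigma\theta_\sigma\,\p_wa^\sigma\,\dot w .
\end{align*}
By~\eqref{eq:cone} and~\eqref{eq:kernels},
\begin{align*}
|h_{ij}|\lesssim\beta,\qquad \|k_{ij}\|_{L^1}\lesssim\ep^2M\nu,\qquad \|k_{ij}\|_{L^\infty}\lesssim\ep^2MG .
\end{align*}
Let $x=\Phi(z)$ be the solution, with the given datum, of the ordinary differential equation
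\begin{align}\label{eq:frozen}
m_i\ddot x_i=\sum_{j\neq i}g_{ij}\Big(\frac{x_{ij}}{|x_{ij}|^3}+\frac{h_{ij}(t)}{|x_{ij}|^2}+\frac{k_{ij}(t)}{|x_{ij}|}\Big).
\end{align}
The right-hand side is bounded and measurable in $t$ and smooth in $x$ away from collisions. The solution is therefore unique, and it continues as long as $H$ stays bounded.

\smallskip\noindent\emph{Invariance of $\cS$.}
On an interval containing $0$ on which $H\leq2\nu^2$, one has $|r|\lesssim\beta F+\nu^2\sum|k_{ij}|$. Lemma~\ref{lem:Morawetz} and $F\leq4G$ give, on that interval,
\begin{align*}
\int(F+|\ddot x|)\leq C(1+\beta^2M)\nu,\qquad |\ddot x|\leq C(1+\beta^2M)G,
\end{align*}
with $C\geq1$ independent of $M$. Take $M=2C$, and then take $\eta$ so small that $\beta M\leq1$. It follows that $\int|r|\lesssim\beta\nu$, and so $|H-\nu^2|\leq\frac12\nu^2$ after a further reduction of $\eta$. By continuity, $x$ is global and $H\leq2\nu^2$ on $\R$. In particular $|\dot x|\leq V$, and $x\in\cS$.

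\smallskip\noindent\emph{Continuity.}
Let $z^m\to z$ in $\cS$. The corresponding $\tau$, $\xi$, $w$ and $u$ converge locally uniformly. The derivatives $\dot w$ are uniformly bounded, so they converge weakly-$*$ in $L^\infty$. Hence $h_{ij}$ converges locally uniformly and $k_{ij}$ converges weakly-$*$. Every limit point of $\Phi(z^m)$ thus solves~\eqref{eq:frozen} with the coefficients of $z$, and so equals $\Phi(z)$.

\smallskip\noindent\emph{Conclusion.}
The Schauder--Tychonoff theorem provides $x=\Phi(x)$. Since $H\leq2\nu^2$, every $\chi_{ij}$ equals $1$, and~\eqref{eq:frozen} reduces to~\eqref{eq:main}. By Lemma~\ref{lem:C2}, $x$ is admissible. For collinear data, $\Phi$ commutes with the rotations about the line. It therefore preserves the compact convex set of collinear elements of $\cS$ and has a fixed point there.

For (ii), Proposition~\ref{prop:apriori} and the Arzel\`a--Ascoli theorem give a subsequence converging in $C^1_{\mathrm{loc}}$, along which the distances are bounded below and the accelerations are bounded. The weak-$*$ argument above allows passage to the limit in~\eqref{eq:main}, and Lemma~\ref{lem:C2} applies to the limit.
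\end{proof}

\section{Uniqueness when the delays are short}\label{sec:uniqueness}
This section compares a solution satisfying~\eqref{eq:crossing} with an arbitrary admissible solution.

\begin{proposition}[Uniqueness]\label{prop:uniqueness}
If $\eta_*$ is sufficiently small and an admissible solution $x$ satisfies~\eqref{eq:crossing}, then every admissible solution $x'$ with the same Cauchy datum equals $x$.
\end{proposition}

Define
\begin{align*}
\rho(t):=\min_{i\neq j}|x_{ij}(t)|,\qquad \psi(t):=\int_0^t\frac{\nu}{\rho(s)}\,ds,\qquad J_t:=\Big\{s:|s-t|\leq\frac{4\eta_*\rho(t)}\nu\Big\}.
\end{align*}
By~\eqref{eq:crossing}, $J_t$ contains every $s$ with $|s-t|\leq4\ep|x_{ij}(t)|$ for some $i\neq j$. In particular, it contains all the times $\tau(t)$.

\begin{lemma}[The local time scale]\label{lem:scale}
If $\eta_*$ is sufficiently small, then for all $t\in\R$ and $s\in J_t$,
\begin{align*}
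\tfrac12\rho(t)\leq\rho(s)\leq2\rho(t),\qquad |\psi(s)-\psi(t)|\leq8\eta_*,\qquad |\ddot x(t)|\lesssim\frac{\nu^2}{\rho(t)} .
\end{align*}
\end{lemma}

\begin{proof}
The first two bounds follow from $|\dot\rho|\lesssim\nu$. Since $F\leq2\nu^2/\rho$, \eqref{eq:r2} gives
\begin{align*}
|\ddot x(t)|\leq\frac{C\nu^2}{\rho(t)}+C\beta^2\sup_{J_t}|\ddot x| .
\end{align*}
Iterate this inequality. Each step reduces $\rho$ by at most a factor $2$, so $k$ steps give
\begin{align*}
|\ddot x(t)|\leq\frac{C\nu^2}{\rho(t)}\sum_{l<k}(2C\beta^2)^l+(C\beta^2)^k\sup_\R|\ddot x| .
\end{align*}
As~\eqref{eq:crossing} implies $\beta\leq\eta_*$, letting $k\to\infty$ proves the last bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniqueness}]
By Proposition~\ref{prop:apriori}, $|\dot x-\dot x'|\leq C_0\nu$ on $\R$. Let $\lambda\geq1$ be a large constant, to be fixed below, and assume $\eta_*\leq1/(16\lambda)$. Implicit constants do not depend on $\lambda$. Set
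\begin{align*}
Q:=\sup_{t\in\R}e^{-\lambda|\psi(t)|}\frac{|\dot x(t)-\dot x'(t)|}\nu\leq C_0,\qquad \Delta(t):=Qe^{\lambda|\psi(t)|}.
\end{align*}
It suffices to prove that
\begin{align}\label{eq:half}
|\dot x(t)-\dot x'(t)|\leq\tfrac12\nu\Delta(t)\qquad\text{for all }t,
\end{align}
for then $Q\leq Q/2$. The inequality is immediate where $\Delta(t)\geq2C_0$. Suppose that $\Delta(t)<2C_0$, and take $t\geq0$, the other sign being symmetric.

\smallskip\noindent\emph{Comparison on the light cones.}
Let $s\in[0,t]$. Since $|\dot\rho|\leq C\nu$, one has $\frac d{ds}(\rho\Delta)\geq(\lambda-C)\nu\Delta$. For large $\lambda$ it follows that
\begin{align*}
|x_{ij}(s)-x'_{ij}(s)|\leq2\int_0^s\nu\Delta\leq\frac4\lambda\rho(s)\Delta(s)\leq\frac{\rho(s)}{10}.
\end{align*}
By~\eqref{eq:cone}, the delayed times $\tau$ and $\tau'$ of the two solutions then both lie in $J_s$, and $|\xi-\xi'|\leq\frac12|\xi|$. By Lemma~\ref{lem:scale}, $|\dot x-\dot x'|\leq2\nu\Delta(s)$ on $J_s$. Writing $\xi=x_{ij}(s)-\int_s^\tau\dot x_j$, and likewise for $\xi'$, gives
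\begin{align*}
|\xi-\xi'|\leq\frac4\lambda\rho\Delta+C\beta|x_{ij}|\Delta+V|\tau-\tau'|,\qquad |\tau-\tau'|\leq\ep|\xi-\xi'|,
\end{align*}
with all functions evaluated at $s$. The term $V|\tau-\tau'|$ can be absorbed, and $\beta|x_{ij}|\leq\rho$ by~\eqref{eq:crossing}. Moreover, $|w-w'|\leq\ep|\dot x_j-\dot x_j'|(\tau')+\ep|\tau-\tau'|\sup_{J_s}|\ddot x|$. Lemma~\ref{lem:scale} therefore gives
\begin{align}\label{eq:cone-difference}
|\xi-\xi'|\lesssim\rho\Delta,\qquad |w-w'|+|u-u'|\lesssim\beta\Delta .
\end{align}

\smallskip\noindent\emph{Comparison of the impulses.}
Recall that $g_{ij}/|\xi|\lesssim\nu^2$, and note that $\int_0^t\nu\Delta/\rho\leq\Delta(t)/\lambda$. For the velocity part, \eqref{eq:cone-difference} gives
\begin{align*}
g_{ij}\int_0^t|K^\sigma(\xi,w,u)-K^\sigma(\xi',w',u')|\,ds\lesssim\int_0^t\frac{\nu^2\Delta}\rho\,ds\leq\frac{\nu\Delta(t)}\lambda .
\end{align*}
For the radiative part, apply~\eqref{eq:impulse-difference}. Lemma~\ref{lem:scale} gives $|\dot\xi|/|\xi|+|\dot u|\lesssim\nu/\rho$, and Proposition~\ref{prop:apriori} for $x'$ gives $\int_\R|\dot w'|\lesssim\beta$. After multiplication by $\ep g_{ij}$, each of the three terms in~\eqref{eq:impulse-difference} is therefore $O(\beta^2\nu\Delta(t))$. Integrating the difference of the equations~\eqref{eq:main} yields
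\begin{align*}
|\dot x(t)-\dot x'(t)|\lesssim(\lambda^{-1}+\beta^2)\,\nu\Delta(t).
\end{align*}
Since $\beta\leq\eta_*\leq1/(16\lambda)$, a sufficiently large $\lambda$ gives~\eqref{eq:half}.
\end{proof}

\section{Comparison with the Coulomb dynamics}\label{sec:Coulomb}
In this section the charges and the Cauchy datum are fixed, and constants may depend on them.

\begin{proposition}[Uniform comparison and scattering]\label{prop:Coulomb}
For all sufficiently large $c$, every admissible solution $x$ with the given datum satisfies~\eqref{eq:crossing} and~\eqref{eq:limit}. Both $x$ and $X$ have expansions~\eqref{eq:scattering}, and their coefficients differ by $O(\ep^2)$.
\end{proposition}

\begin{proof}
\emph{Separation.} By Lemma~\ref{lem:separation}, $|X_{ij}(t)|\geq\kappa_0\jb t$ for some $\kappa_0>0$. Set $D(L):=\sup_{|t|\leq L}|\dot x-\dot X|$, so that $|x-X|\leq|t|D(|t|)$. While $D(L)\leq\kappa_0/4$, the Coulomb force has Lipschitz constant $O(\jb t^{-3})$ on the segment from $X(t)$ to $x(t)$. Hence
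\begin{align*}
D(L)\lesssim\int_0^L\frac{D(s)}{\jb s^2}\,ds+\int_\R|r| .
\end{align*}
Proposition~\ref{prop:apriori} gives $\int_\R|r|\lesssim\ep$. For small $\ep$, Gr\"onwall's inequality and continuity therefore yield
\begin{align}\label{eq:D}
\sup_{L\geq0}D(L)\lesssim\int_\R|r| .
\end{align}
Thus $|x_{ij}(t)|\sim\jb t$ for all $i\neq j$, and~\eqref{eq:crossing} holds for large $c$.

\smallskip\noindent\emph{The rate.}
Now $|\tau-t|\lesssim\ep\jb t$, so $\jb\tau\sim\jb t$. Starting from $|\ddot x|\lesssim1$, two applications of~\eqref{eq:r} give $|\ddot x(t)|\lesssim\jb t^{-2}$. By~\eqref{eq:y}, $|y-x_{ij}|\lesssim\ep^2$, and similarly $|w-\ep\dot x_j(t)|\lesssim\ep^2\jb t^{-1}$. Equation~\eqref{eq:main} becomes
\begin{align}\label{eq:instantaneous}
\ddot x=\Psi_\ep(x,\dot x)+O(\ep^2\jb t^{-3}),\qquad \Psi_\ep(q,v)_i:=\frac1{m_i}\sum_{j\neq i}g_{ij}\,\cC(q_{ij},\ep v_j,\ep v_i).
\end{align}
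The function $\Psi_0=\Psi_0(q)$ is the Coulomb acceleration. Since $\cC$ is even in $(w,u)$, the difference $\Psi_\ep-\Psi_0$ is $O(\ep^2)$ in $C^1$ on compact collision-free sets. By homogeneity, $|r|\lesssim\ep^2\jb t^{-2}$, and~\eqref{eq:D} gives~\eqref{eq:limit}.

\smallskip\noindent\emph{Scattering data.}
It suffices to treat $t\geq1$. Write $\Lambda(t):=t^{-1}\log(2t)$. The accelerations of $x$ and $X$ are $O(t^{-2})$, so the velocities have limits $v^+$ and $V^+$, and
\begin{align*}
|\dot x-v^+|+|x/t-v^+|+|X/t-V^+|\lesssim\Lambda(t).
\end{align*}
The difference $d:=x-X$ satisfies $|\ddot d|\lesssim\ep^2t^{-2}$ by~\eqref{eq:limit} and~\eqref{eq:instantaneous}. Hence $d/t=v^+-V^++O(\ep^2\Lambda)$, where $|v^+-V^+|\lesssim\ep^2$. By homogeneity,
\begin{align*}
t^2\ddot d&=(\Psi_\ep-\Psi_0)(x/t,\dot x)+\int_0^1\nabla\Psi_0\Big(\frac{X+sd}t\Big)\frac dt\,ds+O(\ep^2t^{-1})\\
&=\Psi_\ep(v^+,v^+)-\Psi_0(V^+)+O(\ep^2\Lambda),
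\end{align*}
and the constant term is $O(\ep^2)$. Likewise $t^2\ddot X=\Psi_0(V^+)+O(\Lambda)$. Integrating first from $\infty$ and then from $1$ gives~\eqref{eq:scattering} for $X$ and for $d$, and all coefficients of $d$ are $O(\ep^2)$.
\end{proof}

\section{The effect of a collision on its own past}\label{sec:collision}
This section studies the family of data used for non-uniqueness. Let $N\geq3$, $c=1$ and $\theta_+>0$. The polynomial
\begin{align}\label{eq:Pi}
\Pi(T):=(\theta_+-\theta_-)\Big(\frac{T^2}3-\frac{T^3}6\Big)-\theta_+\frac{T^5}{30}
\end{align}
is not identically zero. Fix $T\in(0,1)$ with $\Pi(T)\neq0$, and set
\begin{align*}
\kappa:=\frac{\theta_+m_2\,\Pi(T)}{(m_1+m_2)m_1m_3T}\neq0 .
\end{align*}
Constants in this section may also depend on $\theta_\pm$ and $T$.

Let $\be$ and $\bff$ be orthogonal unit vectors, and let $\perp$ denote the projection orthogonal to $\be$. For a small number $v>0$, take
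\begin{align*}
e_1=v^6,\qquad e_3=v^{-4},\qquad e_k=v^{12}\quad(k\neq1,3).
\end{align*}
Then $g_{13}=v^2$, $g_{12}=v^{18}$, and all other couplings are at most $v^8$. For $b\in[0,2|\kappa|]$, take the Cauchy datum
\begin{align}\label{eq:datum}
\begin{alignedat}{2}
x_1(0)&=0,&\qquad \dot x_1(0)&=v^5b\,\bff,\\
x_2(0)&=-vT\be,&\dot x_2(0)&=v\be,\\
x_k(0)&=(k-2)\be,&\dot x_k(0)&=0\qquad(k\geq3).
\end{alignedat}
\end{align}
Its energy satisfies $H_0\sim v^2$. For an admissible solution with this datum, set $q:=x_2-x_1$ and $\omega:=\dot q(5)/|\dot q(5)|$, and let $\vartheta\in[0,\pi]$ be the angle between $\omega$ and $\be$. Lemma~\ref{lem:collision} shows that $\dot q(5)\neq0$.

\begin{proposition}[Self-consistency condition]\label{prop:feedback}
For all sufficiently small $v$ and all $b\in[0,2|\kappa|]$, every admissible solution with datum~\eqref{eq:datum} and $\vartheta\geq\pi/6$ satisfies
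\begin{align*}
\big|\,b-|\kappa|\sin\vartheta\,\big|\leq\frac{|\kappa|}{10}.
\end{align*}
\end{proposition}

By Proposition~\ref{prop:apriori}, every such solution satisfies
\begin{align}\label{eq:global-v}
|\dot x|\lesssim v,\qquad \int_\R|\ddot x|\lesssim v,\qquad \int_\R|r|\lesssim v^2 .
\end{align}
On a subinterval of $[-5,5]$ where $|x_{ij}|\geq d$, the contribution of particle $j$ to $m_i\ddot x_i$ in~\eqref{eq:main} therefore has $L^1$ norm
\begin{align}\label{eq:pair}
O\big(g_{ij}(d^{-2}+vd^{-1})\big).
\end{align}
All distances other than $|q|$ exceed $\frac12$ on $[-5,5]$. Thus~\eqref{eq:pair} is $O(v^2)$ for the pair $\{1,3\}$, it is $O(v^6)$ for the pair $\{1,2\}$ while $|q|\geq v^6$, and it is $O(v^8)$ for all other pairs. In particular,
\begin{align}\label{eq:three}
\int_{-5}^5|\ddot x_3|\lesssim v^2 .
\end{align}

\begin{lemma}[Miss or collision]\label{lem:collision}
For small $v$, one of the following holds.
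\begin{enumerate}[label=(\alph*)]
\item\label{it:miss} On $[-5,5]$, $\dot q=v\be+O(v^2)$.
\item\label{it:hit} There are times $t_1\leq t_2$, both equal to $T+O(v)$, such that
\begin{align}\label{eq:before}
\int_{-5}^{t_1}|\ddot x_1|\lesssim v^2,\qquad |x_1^\perp(t_1)|\lesssim v^6,
\end{align}
while $\dot q=v\be+O(v^2)$ on $[-5,t_1]$ and
\begin{align}\label{eq:after}
\dot q=v\omega+O(v^2),\qquad \dot x_1=\frac{m_2v}{m_1+m_2}(\be-\omega)+O(v^2)\qquad\text{on }[t_2,5].
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[t_0,t_1]$ be the largest subinterval of $[-5,5]$ that contains $0$ and on which $|q|\geq v^6$. On it, \eqref{eq:pair} gives $\int|\ddot x_1|\lesssim v^2$ and $\int|\ddot x_2|\lesssim v^6$. Hence
\begin{align*}
\dot q=v\be+O(v^2),\qquad q=v(t-T)\be+O(v^2),\qquad x_2^\perp=O(v^6).
\end{align*}
It follows that $t_0=-5$. If $t_1=5$, then~\ref{it:miss} holds. Otherwise $|q(t_1)|=v^6$, so $t_1=T+O(v)$ and~\eqref{eq:before} holds.

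In the second case, let $\mu:=m_1m_2/(m_1+m_2)$. By~\eqref{eq:global-v} and the size of the other Coulomb forces,
\begin{align*}
\mu\ddot q=g_{12}\frac q{|q|^3}+\tilde r,\qquad \int_{-5}^5|\tilde r|\lesssim v^2 ,
\end{align*}
and $m_1\ddot x_1+m_2\ddot x_2$ obeys the same $L^1$ bound as $\tilde r$. Therefore, on $[-5,5]$,
\begin{align}\label{eq:conservation}
m_1\dot x_1+m_2\dot x_2=m_2v\be+O(v^2),\qquad \frac\mu2|\dot q|^2+\frac{g_{12}}{|q|}=\frac\mu2v^2+O(v^3).
\end{align}
Consequently
\begin{align*}
\frac d{dt}(\mu\,q\cdot\dot q)=\mu|\dot q|^2+\frac{g_{12}}{|q|}+q\cdot\tilde r\geq\frac\mu4v^2-|q||\tilde r| .
\end{align*}
Integrating over $[t_1,t]$, where $|q|\leq v^6+Cv(t-t_1)$, gives
\begin{align*}
Cv|q(t)|\geq\Big(\frac\mu4v^2-Cv^3\Big)(t-t_1)-Cv^7 .
\end{align*}
Thus $|q|\geq v^6$ on $[t_2,5]$, where $t_2:=t_1+C'v^5$ for a large constant $C'$. On that interval the velocities of particles $1$ and $2$ vary by $O(v^2)$, by~\eqref{eq:pair}, and $g_{12}/|q|\leq v^{12}$. Now~\eqref{eq:after} follows from~\eqref{eq:conservation}.
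\end{proof}

\begin{lemma}[Transverse impulse between particles $1$ and $3$]\label{lem:response}
Let $\{i,j\}=\{1,3\}$, let $I\subset[-3,3]$ be an interval containing $0$, and let $\delta\lesssim v$. Suppose that $|\dot x_j|\leq\delta$ on $[-5,5]$, that $|\dot x_i|\leq\delta$ on $I$, and that $\int_I|\ddot x_i|\leq\delta$. For $t\in I$, the contribution of particle $j$ to $m_i(\dot x_i^\perp(t)-\dot x_i^\perp(0))$ is
\begin{align*}
v^2\sum_\sigma\theta_\sigma\Big\{\int_0^t\big(x_i^\perp(s)-x_j^\perp(\tau(s))+\sigma\dot x_j^\perp(\tau(s))\big)\,ds-\dot x_j^\perp(\tau(t))+\dot x_j^\perp(\tau(0))\Big\}+O(v^2\delta^2),
\end{align*}
and $\tau(s)=s+\sigma+O(\delta)$.
\end{lemma}

\begin{proof}
On $I$, both $\xi$ and $y$ equal $\pm\be+O(\delta)$, which gives the formula for $\tau$. Since $\cC$ is even in $(w,u)$ and $y^\perp=O(\delta)$,
\begin{align*}
(K^\sigma)^\perp=y^\perp+O(\delta^2)=x_i^\perp(s)-x_j^\perp(\tau)+\sigma\dot x_j^\perp(\tau)+O(\delta^2).
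\end{align*}
For the radiative part, use~\eqref{eq:impulse}. By~\eqref{eq:a}, $a^\sigma=-\dot x_j^\perp(\tau)+O(\delta^2)$ and $|\p_\xi a^\sigma|+|\p_ua^\sigma|\lesssim\delta$. As $|\dot\xi|\lesssim\delta$ and $\int_I|\dot u|\leq\delta$, the integral on the right of~\eqref{eq:impulse} is $O(\delta^2)$. Multiplication by $g_{13}=v^2$ completes the proof.
\end{proof}

The limiting form of this expression is the operator
\begin{align}\label{eq:I}
\cI[Y](t):=-\sum_\sigma\theta_\sigma\Big\{\int_0^t(Y-\sigma\dot Y)(s+\sigma)\,ds+\dot Y(t+\sigma)-\dot Y(\sigma)\Big\}.
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:feedback}]
Consider any sequence of admissible solutions with $v\to0$ and $\vartheta\geq\pi/6$, along which $b\to b_*$ and $\omega\to\omega_*$. By compactness of the ranges of $b$ and $\omega$, it suffices to prove that
\begin{align}\label{eq:consistent}
b_*\bff=\kappa\,\omega_*^\perp .
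\end{align}
Alternative~\ref{it:miss} of Lemma~\ref{lem:collision} gives $\vartheta=O(v)$, so alternative~\ref{it:hit} holds. By~\eqref{eq:global-v}, \eqref{eq:before} and~\eqref{eq:after}, the function $\dot x_1^\perp/v$ is bounded and converges locally uniformly on $[-5,5]\setminus\{T\}$ to $\dot Y_1$, where
\begin{align*}
Y_1(t):=(t-T)_+W,\qquad W:=-\frac{m_2}{m_1+m_2}\,\omega_*^\perp .
\end{align*}

\smallskip\noindent\emph{Response of particle $3$.}
Apply Lemma~\ref{lem:response} with $(i,j)=(3,1)$, $I=[-3,3]$ and $\delta=Cv$. Its error is $O(v^4)$. The term $x_3^\perp$ also contributes $O(v^4)$, by~\eqref{eq:three}, and the other particles contribute $O(v^8)$. Hence $\dot x_3^\perp/v^3$ is bounded on $[-3,3]$ and converges locally uniformly away from $T\pm1$ to $\dot Y_3$, where
\begin{align*}
m_3\dot Y_3=\cI[Y_1],\qquad Y_3(0)=0 .
\end{align*}
The boundary terms at $s=0$ converge because $\tau(0)\to\pm1\neq T$.

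\smallskip\noindent\emph{Response of particle $1$ before the collision.}
By~\eqref{eq:three} and~\eqref{eq:before}, Lemma~\ref{lem:response} applies with $(i,j)=(1,3)$, $I=[0,t_1]$ and $\delta=Cv^2$. Its error and the contributions of all other particles are $O(v^6)$. Since $x_1^\perp=O(v^2)$ on $I$, the lemma first gives $\dot x_1^\perp=O(v^4)$. Reinserting this bound shows that the term $x_1^\perp$ contributes only $O(v^6)$. Therefore $\dot x_1^\perp/v^5$ is bounded on $[0,t_1]$ and converges pointwise on $[0,T)$ to
\begin{align*}
b_*\bff+m_1^{-1}\cI[Y_3].
\end{align*}
The boundary terms converge because $t\pm1\notin\{T-1,T+1\}$ for $0\leq t<T$.

\smallskip\noindent\emph{The collision condition.}
By~\eqref{eq:before}, $x_1^\perp(t_1)/v^5\to0$. Dominated convergence and Lemma~\ref{lem:coefficient} give
\begin{align*}
0=b_*T\bff+\frac1{m_1}\int_0^T\cI[Y_3]\,dt=b_*T\bff+\frac{\theta_+\Pi(T)}{m_1m_3}\,W ,
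\end{align*}
which is~\eqref{eq:consistent}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofs}
The constants in Sections~\ref{sec:apriori}--\ref{sec:uniqueness} are uniform over all sufficiently small $\eta$. Fix $\eta_*$ as in Proposition~\ref{prop:uniqueness}, and then fix such an $\eta$ with $\eta\leq\eta_*^2$.

\subsection{Existence, uniqueness and the Coulomb limit}
Part~\ref{it:exist} follows from Propositions~\ref{prop:apriori} and~\ref{prop:existence}. The first assertion of part~\ref{it:unique} is Proposition~\ref{prop:uniqueness}. When $N=2$, condition~\eqref{eq:crossing} reads $\beta\leq\eta_*$, and this holds whenever $H_0\leq\eta c^2$.

For a fixed datum and large $c$, part~\ref{it:exist} provides an admissible solution. By Proposition~\ref{prop:Coulomb}, it satisfies~\eqref{eq:limit} and the assertions on~\eqref{eq:scattering}. It also satisfies~\eqref{eq:crossing}, and is therefore unique. \qed

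\subsection{Non-uniqueness}
If $x(t)$ solves~\eqref{eq:WF} with light speed $1$ and charges $e_i$, then $x(ct)$ solves it with light speed $c$ and charges $ce_i$, and the ratio of $H$ to the squared light speed is unchanged. Time reversal exchanges $\theta_+$ and $\theta_-$. It may therefore be assumed that $c=1$ and $\theta_+>0$. Use the charges and data of Section~\ref{sec:collision}, with $v$ so small that the results of that section apply and $H_0\leq\eta'$ for all $b\in[0,2|\kappa|]$.

Let $\Theta(b)$ be the set of angles $\vartheta$ of all admissible solutions with parameter $b$. By Proposition~\ref{prop:existence}, each $\Theta(b)$ is non-empty and the graph of $\Theta$ is compact. Proposition~\ref{prop:feedback} gives
\begin{align}\label{eq:right-end}
\max\Theta(2|\kappa|)<\frac\pi6 .
\end{align}
For $b=0$ there is a collinear solution. Its particles cannot pass through each other, so $q\cdot\be<0$ at all times. This excludes alternative~\ref{it:miss} of Lemma~\ref{lem:collision}. Alternative~\ref{it:hit} gives $q(5)=v(5-T)\omega+O(v^2)$ with $\omega=\pm\be$, and so $\omega=-\be$. Thus $\pi\in\Theta(0)$.

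For $\alpha\in\{\pi/6,\pi/2\}$, it is therefore possible to define
\begin{align*}
b_\alpha:=\max\{b:\max\Theta(b)\geq\alpha\}.
\end{align*}
By definition $b_{\pi/2}\leq b_{\pi/6}$, and~\eqref{eq:right-end} gives $b_{\pi/6}<2|\kappa|$. The set $\Theta(b_\alpha)$ contains an angle at least $\alpha$. Taking a limit from the right shows that it also contains an angle at most $\alpha$.

Suppose that every $\Theta(b)$ has diameter at most $\pi/12$. Then $\Theta(b_\alpha)$ meets $[\alpha,\alpha+\pi/12]$, and Proposition~\ref{prop:feedback} gives
\begin{align*}
\frac{b_{\pi/6}}{|\kappa|}\leq\sin\frac\pi4+\frac1{10}<0.81,\qquad \frac{b_{\pi/2}}{|\kappa|}\geq\cos\frac\pi{12}-\frac1{10}>0.86 .
\end{align*}
This contradicts $b_{\pi/2}\leq b_{\pi/6}$. Hence, for some $b$, two admissible solutions have angles $\vartheta$ that differ by more than $\pi/12$. The angle between their directions $\omega$ is at least this difference, which proves part~\ref{it:nonunique}. \qed

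\appendix

\section{Estimates for the repulsive Coulomb system}\label{app:Coulomb}

\begin{lemma}[Interaction estimate]\label{lem:Morawetz}
There is $\lambda_0>0$, depending only on $N$ and the masses, with the following property. Let $x$ have Lipschitz velocities on a bounded interval $I$, with $H\leq\bar\nu^2$ there. Suppose that the quantities~\eqref{eq:rF} satisfy $|r|\leq\lambda_0F+\varrho$ for some function $\varrho\geq0$. Then
\begin{align*}
\int_I(F+|\ddot x|)\lesssim\bar\nu+\int_I\varrho .
\end{align*}
\end{lemma}

\begin{proof}
Write $\hat x_{ik}:=x_{ik}/|x_{ik}|$, and set
\begin{align*}
\mathcal M:=\sum_{i<k}m_im_k\,\hat x_{ik}\cdot\dot x_{ik},\qquad \Omega_i:=\sum_{k\neq i}m_k\hat x_{ik}.
\end{align*}
Then $|\mathcal M|\lesssim\bar\nu$. Since $\dot x_{ik}\cdot\frac d{dt}\hat x_{ik}\geq0$,
\begin{align*}
\dot{\mathcal M}\geq\sum_im_i\ddot x_i\cdot\Omega_i=\sum_{i<j}\frac{g_{ij}}{|x_{ij}|^2}\,\hat x_{ij}\cdot(\Omega_i-\Omega_j)+\sum_ir_i\cdot\Omega_i .
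\end{align*}
Now $\Omega_i-\Omega_j=(m_i+m_j)\hat x_{ij}+\sum_{k\neq i,j}m_k(\hat x_{ik}-\hat x_{jk})$. The gradient of the Euclidean norm is monotone and $x_{ij}=x_{ik}-x_{jk}$, so $x_{ij}\cdot(\hat x_{ik}-\hat x_{jk})\geq0$. Hence $\dot{\mathcal M}\geq2(\min_im_i)F-C|r|$. For small $\lambda_0$, integration bounds $\int_IF$. The bound on $\int_I|\ddot x|$ follows from $|\ddot x|\lesssim F+\varrho$.
\end{proof}

The next fact is known; see Rein~\cite{Rein}. Its proof is included for arbitrary masses and charges of one sign.

\begin{lemma}[Linear separation]\label{lem:separation}
Every solution of~\eqref{eq:Coulomb} is global and satisfies $|X_{ij}(t)|\sim\jb t$ for all $i\neq j$, with constants depending on the solution.
\end{lemma}

\begin{proof}
Conservation of energy bounds the speeds from above and the distances from below. Let $U$ be the potential energy and $P:=\frac12\sum_im_i|X_i-t\dot X_i|^2+t^2U$. Since $\sum_im_iX_i\cdot\ddot X_i=U$, one has $\dot P=tU\leq P/t$ for $t\geq1$. Thus $P\lesssim t$ and $U\lesssim1/t$. Negative times follow by time reversal.
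\end{proof}

\section{The response coefficient}

\begin{lemma}[Two applications of the response operator]\label{lem:coefficient}
Let $0<T<1$ and $f(t):=(t-T)_+$. Let $\cI$ and $\Pi$ be given by~\eqref{eq:I} and~\eqref{eq:Pi}. If $Y(0)=0$ and $\dot Y=\cI[f]$, then $\int_0^T\cI[Y]\,dt=\theta_+\Pi(T)$.
\end{lemma}

\begin{proof}
For $t<T+1$, the retarded term of $\cI[f]$ vanishes. In the advanced term,
\begin{align*}
(f-\dot f)(s+1)=(s-T)\mathbf 1_{s>T-1},\qquad \dot f(t+1)-\dot f(1)=-\mathbf 1_{t<T-1}.
\end{align*}
Hence $Y=\theta_+p$ on $(-\infty,T+1]$, where $p$ is continuous and
\begin{align*}
p(t)=\frac{Tt^2}2-\frac{t^3}6\quad\text{for }T-1\leq t\leq T+1,\qquad \dot p(t)=\frac{1+T^2}2\quad\text{for }t<T-1 .
\end{align*}
The function $p$ is smooth on $[1,T+1)$ and on $[-1,T-1)$. Therefore
\begin{align*}
\int_0^T\cI[p]\,dt=-\sum_\sigma\theta_\sigma\int_0^T(T-t)\,(p-\sigma\dot p+\ddot p)(t+\sigma)\,dt .
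\end{align*}
For $0\leq t<T$, using $p(T-1)=\frac16(1-3T^2+2T^3)$,
\begin{align*}
(p-\dot p+\ddot p)(t+1)&=-\frac23+\frac{T-t}2+\frac{Tt^2}2-\frac{t^3}6,\\
(p+\dot p+\ddot p)(t-1)&=\frac23+\frac{T^3}3-\frac{1+T^2}2\,(T-t).
\end{align*}
Their integrals against $T-t$ over $[0,T]$ are $-\frac{T^2}3+\frac{T^3}6+\frac{T^5}{30}$ and $\frac{T^2}3-\frac{T^3}6$, respectively. Thus $\int_0^T\cI[p]\,dt=\Pi(T)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bauer} G.~Bauer, \emph{Ein Existenzsatz f\"ur die Wheeler--Feynman-Elektrodynamik}, Herbert Utz Verlag, M\"unchen, 1997.
\bibitem{BDD} G.~Bauer, D.-A.~Deckert and D.~D\"urr, On the existence of dynamics in Wheeler--Feynman electromagnetism, \emph{Z. Angew. Math. Phys.} 64 (2013).
\bibitem{BDDH} G.~Bauer, D.-A.~Deckert, D.~D\"urr and G.~Hinrichs, Global solutions to the electrodynamic two-body problem on a straight line, \emph{Z. Angew. Math. Phys.} 68 (2017).
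\bibitem{Chicone} C.~Chicone, Inertial and slow manifolds for delay equations with small delays, \emph{J. Differential Equations} 190 (2003).
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{DH} D.-A.~Deckert and G.~Hinrichs, Electrodynamic two-body problem for prescribed initial data on a straight line, \emph{J. Differential Equations} 260 (2016).
\bibitem{Driver63} R.~D.~Driver, A two-body problem of classical electrodynamics: the one-dimensional case, \emph{Ann. Physics} 21 (1963).
\bibitem{Driver69} R.~D.~Driver, A ``backwards'' two-body problem of classical relativistic electrodynamics, \emph{Phys. Rev.} 178 (1969).
\bibitem{Driver79} R.~D.~Driver, Can the future influence the present?, \emph{Phys. Rev. D} 19 (1979).
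\bibitem{EKT} F.~Echeverria, G.~Klinkhammer and K.~S.~Thorne, Billiard balls in wormhole spacetimes with closed timelike curves: classical theory, \emph{Phys. Rev. D} 44 (1991).
\bibitem{Fokker} A.~D.~Fokker, Ein invarianter Variationssatz f\"ur die Bewegung mehrerer elektrischer Massenteilchen, \emph{Z. Phys.} 58 (1929).
\bibitem{GLY} J.~Gimeno, R.~de la Llave and J.~Yang, Persistence of hyperbolic solutions of ODE's under functional perturbations: applications to the motion of relativistic charged particles, preprint.
\bibitem{HoagDriver} J.~T.~Hoag and R.~D.~Driver, A delayed-advanced model for the electrodynamics two-body problem, \emph{Nonlinear Anal.} 15 (1990).
\bibitem{HP} Y.~Hong and S.~Pankavich, The nonrelativistic limit of scattering states for the Vlasov equation with short-range interaction potentials, \emph{SIAM J. Math. Anal.} 58 (2026); arXiv:2509.08072.
\bibitem{KNU} S.~V.~Klimenko, I.~N.~Nikitin and W.~F.~Urazmetov, Methods of numerical analysis of 1-dimensional 2-body problem in Wheeler--Feynman electrodynamics, \emph{Comput. Phys. Commun.} 126 (2000).
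\bibitem{KS} M.~Kunze and H.~Spohn, Slow motion of charges interacting through the Maxwell field, \emph{Comm. Math. Phys.} 212 (2000).
\bibitem{Rein} G.~Rein, The asymptotic behavior of solutions to the repulsive $n$-body problem, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{Schild} A.~Schild, Electromagnetic two-body problem, \emph{Phys. Rev.} 131 (1963).
\bibitem{Smith} M.~Smith, The uniform-in-time electrostatic limit of the linearised Vlasov--Maxwell system: the Poisson equilibrium, arXiv:2609.23908 (2026).
\bibitem{Synge} J.~L.~Synge, On the electromagnetic two-body problem, \emph{Proc. Roy. Soc. London Ser. A} 177 (1940).
\bibitem{Vaserstein} L.~N.~Vaserstein, On systems of particles with finite-range and/or repulsive interactions, \emph{Comm. Math. Phys.} 69 (1979).
\bibitem{WF} J.~A.~Wheeler and R.~P.~Feynman, Classical electrodynamics in terms of direct interparticle action, \emph{Rev. Modern Phys.} 21 (1949).
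\bibitem{Zhdanov} V.~I.~Zhdanov, Convergence of iteration method in the relativistic two-body problem, taking into account the retardation of interactions, \emph{J. Phys. A} 24 (1991).
\end{thebibliography}

\end{document}
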